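\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\opt}{\mathrm{opt}}

\title{A Parallel Fixed-Point Algorithm for Positive Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A semidefinite program is called positive when its data consist of positive semidefinite matrices and non-negative numbers. Jain and Yao~\cite{JY11} proved that such a program of size $N$ can be solved to within a factor $1+\ve$ in parallel time $\poly(1/\ve)\cdot\polylog(N)$ on $\poly(N)$ processors. We give a short, self-contained proof of their theorem. The algorithm repeats the single update $y_i\leftarrow y_i/(\tr A_iS^p)^{1/p}$, where $S=\sum_i y_iA_i$, and averages the matrices $S^p$. Its analysis consists of one invariant and one telescoping product. The only non-commutative tool is a classical trace inequality, which we also derive from the Cauchy--Schwarz inequality.
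\end{abstract}

\section{Introduction}

Luby and Nisan~\cite{LN93} showed that positive linear programs can be approximated in polylogarithmic parallel time, whatever the spread of their coefficients (the `width'). Jain and Yao~\cite{JY11} extended this to positive semidefinite programs, that is, to pairs
\[
\begin{array}{c@{\qquad\qquad}c}
\underline{\text{Primal problem }P} & \underline{\text{Dual problem }D}\\[2mm]
\begin{aligned}
\text{minimize:}\quad&\tr CX\\
\text{subject to:}\quad&\tr A_iX\ge b_i\quad(i\in[m]),\\
&X\ge0.
\end{aligned}
&
\begin{aligned}
\text{maximize:}\quad&\textstyle\sum_i b_iy_i\\
\text{subject to:}\quad&\textstyle\sum_i y_iA_i\le C,\\
&y_i\ge0\quad(i\in[m]).
\end{aligned}
\end{array}
\]
The $n\times n$ matrices $C,A_1,\dots,A_m$ are positive semidefinite, $b_i\ge 0$, and matrices are compared in the L\"owner order. We reprove their theorem in full (Theorem~\ref{thm:main}). Given an instance of size $N$, a deterministic algorithm finds feasible solutions of $P$ and $D$ whose values are within a factor $1+\ve$ of each other. It takes time $\poly(1/\ve)\cdot\polylog(N)$ on $\poly(N)$ processors. The proof covers singular $C$ and finite precision.

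The original algorithm takes $O(\ve^{-13}\log^{13}n\log m)$ iterations, and its analysis follows the motion of eigenspaces from one iteration to the next. Three later works gave simpler and faster solvers.
\begin{itemize}
\item Peng, Tangwongsan and Zhang~\cite{PTZ16} reduce by binary search to a decision problem with bounded traces. They repeatedly make a small increase in the coordinates that pass a threshold test, and they control the spectrum with the regret bound for matrix multiplicative weights.
\item Allen-Zhu, Lee and Orecchia~\cite{ALO16} take randomized, truncated gradient steps. They couple a gradient descent analysis with a mirror descent analysis, using an extension of the Lieb--Thirring inequality that they deduce from Lieb's concavity theorem.
\item Jambulapati, Li and Tian~\cite{JLT20}, whose solver is the closest to ours, replace the matrix exponential by a matrix power. They solve a decision problem for the Schatten $p$-norm in $O(p\ve^{-1}\log(mn/\ve))$ truncated gradient steps, by combining a potential argument with a mirror descent regret bound.
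\end{itemize}
All three keep each step small, so that a first-order approximation stays accurate.

Our proof rests on the observation that steps need not be small. Let $S=\sum_iy_iA_i$, and regard $S^p$ as a candidate primal solution, with $p$ of order $\ve^{-1}\log n$ (here $C=I$ and $b_i=1$). Divide every $y_i$ by $(\tr A_iS^p)^{1/p}$. However far this moves $y$, the new point satisfies
\[
\tr S^{p+1}\le\sum_iy_i .
\]
This invariant bounds the cost of each candidate by nearly the value of a dual solution. It also limits the total growth of each $y_i$. Since $y_i$ grows exactly when the candidate violates constraint $i$, the average candidate is nearly feasible. The argument needs no binary search, width reduction, phases, truncation, Taylor expansion or regret bound. It gives $O(\ve^{-2}\log n\log(mn))$ iterations, which is comparable to~\cite{JLT20}. We do not pursue the nearly linear work bounds known for the solvers above.

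Several ingredients are borrowed. The starting point is that of~\cite{PTZ16}, matrix powers are used in~\cite{JLT20}, and all three solvers average their primal candidates. Multiplying each coordinate by a power of a partial derivative is an old method, called the multiplicative gradient method in~\cite{Zhao22,CL26}. For commuting matrices, Lemma~\ref{lem:rescale} is the Jensen bound behind the multiplicative updates for non-negative matrix factorization~\cite{LS01,FI11}. Averaging a fixed-point iteration and telescoping is how Cohen, Cousins, Lee and Yang~\cite{CCLY19} approximate the John ellipsoid. Our contribution is to notice that the ordinary Lieb--Thirring inequality gives the invariant above, and that this invariant alone yields the theorem.

Section~\ref{sec:alg} states the algorithm and Section~\ref{sec:analysis} analyzes it. The appendices contain a routine change of variables and a proof of the classical trace inequality.

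\section{Algorithm}\label{sec:alg}

An exact change of variables, given in Appendix~\ref{sec:transform}, brings the programs to the form
\[
\begin{array}{c@{\qquad\qquad}c}
\underline{\text{Special form of }P} & \underline{\text{Special form of }D}\\[2mm]
\begin{aligned}
\text{minimize:}\quad&\tr X\\
\text{subject to:}\quad&\tr A_iX\ge 1\quad(i\in[m]),\\
&X\ge0.
\end{aligned}
&
\begin{aligned}
\text{maximize:}\quad&\textstyle\sum_i y_i\\
\text{subject to:}\quad&\textstyle\sum_i y_iA_i\le I,\\
&y_i\ge0\quad(i\in[m]).
\end{aligned}
\end{array}
\]
The $A_i$ are non-zero and positive semidefinite, and they are scaled by a common factor so that
\begin{equation}\label{eq:normal}
\sum_{i=1}^m\frac1{m\tr A_i}=1 .
\end{equation}
Nothing else is assumed about their eigenvalues.

We write $|y|=\sum_iy_i$. Take $0<\ve\le1$, and set $d=\lceil6/\ve\rceil$ and $\delta=1/d$. Let $q$ be the least power of two with $q\ge d\lceil\log_2(2n)\rceil$, and put
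\[
p=q-1,\qquad T=qd\lceil\log_2(2mn)\rceil .
\]
Since $2^x\le1+x$ on $[0,1]$ and $e^{2/3}<2$, these choices give
\begin{equation}\label{eq:param}
n^{1/q}\le1+\delta,\qquad (mn)^{q/T}\le1+\delta,\qquad(1+\delta)^4\le1+\ve .
\end{equation}
Figure~\ref{fig:alg} shows the algorithm. The slack in Steps 2(b) and 4 serves only to allow rounding. On a first reading one may take $r_{t,i}=(\tr A_iS_t^p)^{-1/p}$ and $\mu=\lambda$.

\begin{figure}[!ht]
\noindent\hrulefill

\noindent{\bf Input:} Matrices $A_1,\dots,A_m$ in special form, and $\ve\in(0,1]$.

\smallskip
\noindent{\bf Output:} A solution $X^*$ of $P$ and a solution $y^*$ of $D$.

\begin{enumerate}
\item Set $y_{0,i}=1/(m\tr A_i)$ for all $i$. Throughout, $S_t$ denotes $\sum_iy_{t,i}A_i$.
\item For $t=0,\dots,T-1$:
\begin{enumerate}
\item Compute $S_t^p$.
\item For all $i$ in parallel, set $y_{t+1,i}=r_{t,i}\,y_{t,i}$, where $r_{t,i}>0$ is any number with
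\[
\frac1{1+\delta}\;\le\; r_{t,i}^{\,p}\,\tr A_iS_t^p\;\le\;1 .
\]
\end{enumerate}
\item Let $\bar X=\frac1T\sum_{t=0}^{T-1}S_t^p$ and $\alpha=\min_i\tr A_i\bar X$. Output $X^*=\bar X/\alpha$.
\item Let $s\in\{0,\dots,T\}$ maximize $|y_s|$, and write $\lambda=|y_s|^{1/q}$. Output $y^*=y_s/\mu$, where $\mu$ is any number in $[\lambda,(1+\delta)\lambda]$.
\end{enumerate}
\noindent\hrulefill
\caption{Algorithm}\label{fig:alg}
\end{figure}

\section{Analysis}\label{sec:analysis}

\subsection{Optimality}

We first check that the algorithm never divides by zero.

\begin{claim}
Every $y_{t,i}$ and every $\tr A_iS_t^p$ is positive.
\end{claim}
\begin{proof}
Suppose $y_t$ is positive, as $y_0$ is. For some $c>0$ we have $S_t^p\ge cS_t\ge c\,y_{t,i}A_i$. Hence $\tr A_iS_t^p\ge c\,y_{t,i}\tr A_i^2>0$, so Step 2(b) can be carried out and $y_{t+1}$ is positive.
\end{proof}

Non-commutativity enters only through the next fact. It is the case of the Lieb--Thirring inequality~\cite{LT76} that appears in the classical proof of the Golden--Thompson inequality. Appendix~\ref{sec:deferred} proves it from Cauchy--Schwarz.

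\begin{fact}\label{fact:lt}
If $R$ and $K$ are positive semidefinite and $q$ is a power of two, then $\tr[(RK)^q]\le\tr R^qK^q$.
\end{fact}

It controls an arbitrary rescaling of the terms of a sum.

\begin{lemma}\label{lem:rescale}
Let $B_1,\dots,B_m$ be positive semidefinite with sum $S$, and let $r_1,\dots,r_m\ge0$. Then
\[
\tr\Big[\Big(\sum_ir_iB_i\Big)^q\Big]\le\sum_ir_i^q\,\tr B_iS^{q-1}.
\]
\end{lemma}
\begin{proof}
Let $V$ be the block row $(B_1^{1/2}\ \cdots\ B_m^{1/2})$, let $R$ be block diagonal with blocks $r_iI$, and let $K=V^*V$. Then $VV^*=S$, so $K^q=V^*S^{q-1}V$. By Fact~\ref{fact:lt},
\[
\tr[(VRV^*)^q]=\tr[(RK)^q]\le\tr R^qK^q=\tr[(VR^qV^*)S^{q-1}].
\]
This is the assertion, because $VRV^*=\sum_ir_iB_i$ and $VR^qV^*=\sum_ir_i^qB_i$.
\end{proof}

Step 2(b) is designed to turn this bound into the invariant.

\begin{lemma}\label{lem:invariant}
For $0\le t\le T$ we have $\tr S_t^q\le|y_t|\le\lambda^q$. In particular $S_t\le\lambda I$.
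\end{lemma}
\begin{proof}
Since $\tr S_0=1$, we have $\tr S_0^q\le1=|y_0|$ by~\eqref{eq:normal}. For $t<T$, Lemma~\ref{lem:rescale} with $B_i=y_{t,i}A_i$ gives
\[
\tr S_{t+1}^q\le\sum_i\big(r_{t,i}\,y_{t,i}\big)\big(r_{t,i}^{\,p}\tr A_iS_t^p\big)\le|y_{t+1}| .
\]
The bound $|y_t|\le\lambda^q$ is the definition of $\lambda$.
\end{proof}

As a result no coordinate can grow much, whatever the width.

\begin{lemma}\label{lem:growth}
We have $\lambda^p\le mn$, and $(y_{t,i}/y_{0,i})^p\le(mn)^q$ for all $t$ and $i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:invariant},
\[
y_{t,i}/y_{0,i}=m\tr(y_{t,i}A_i)\le m\tr S_t\le mn\lambda .
\]
Taking $t=s$ gives $\lambda^q=|y_s|\le mn\lambda|y_0|=mn\lambda$, that is, $\lambda^p\le mn$. Hence $(mn\lambda)^p\le(mn)^q$.
\end{proof}

It remains to compare the two outputs.

\begin{theorem}\label{thm:opt}
The matrix $X^*$ is feasible for $P$, the vector $y^*$ is feasible for $D$, and
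\[
|y^*|\le\opt(D)\le\opt(P)\le\tr X^*\le(1+\ve)|y^*| .
\]
\end{theorem}
\begin{proof}
The choice of $\alpha$ makes $X^*$ feasible, and $S_s\le\lambda I\le\mu I$ makes $y^*$ feasible. Weak duality then gives all but the last inequality. For each $i$, the arithmetic--geometric mean inequality and Step 2(b) give
\[
\tr A_i\bar X\;\ge\;\prod_{t=0}^{T-1}\big(\tr A_iS_t^p\big)^{1/T}
\;\ge\;\frac1{1+\delta}\prod_{t=0}^{T-1}r_{t,i}^{-p/T}
\;=\;\frac1{1+\delta}\Big(\frac{y_{0,i}}{y_{T,i}}\Big)^{p/T}.
\]
So $\alpha\ge(mn)^{-q/T}/(1+\delta)\ge(1+\delta)^{-2}$, by Lemma~\ref{lem:growth} and~\eqref{eq:param}. Next, H\"older's inequality for the eigenvalues of $S_t$ and Lemma~\ref{lem:invariant} give
\[
\tr S_t^p\le n^{1/q}\big(\tr S_t^q\big)^{p/q}\le(1+\delta)\lambda^p .
\]
Hence $\tr X^*\le(1+\delta)^3\lambda^p$, while $|y^*|=\lambda^q/\mu\ge\lambda^p/(1+\delta)$. The ratio is at most $(1+\delta)^4\le1+\ve$.
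\end{proof}

\subsection{Time complexity}

The number of iterations is fixed in advance, so only their cost has to be examined.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a positive semidefinite program of size $N$ and $\ve\in(0,1]$, either correctly reports that $P$ is infeasible or outputs feasible $X$ and $y$ with
\[
\tr CX\le(1+\ve)\sum_ib_iy_i .
\]
It makes $O(\ve^{-2}\log(2n)\log(2mn))$ iterations and runs in time $\poly(1/\ve)\cdot\polylog(N)$ on $\poly(N)$ processors. This holds in each of two models:
\begin{enumerate}
\item[(a)] scalar arithmetic, comparisons and roots have unit cost, and $N$ is the number of input entries;
\item[(b)] the entries have rational real and imaginary parts, $N$ is their total bit length, and bit operations are counted.
\end{enumerate}
\end{theorem}
\begin{proof}
By Appendix~\ref{sec:transform} and Theorem~\ref{thm:opt}, it suffices to implement Figure~\ref{fig:alg}.

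(a) An iteration forms one sum of $m$ matrices, computes $S_t^p$ with $O(\log q)$ matrix products, and takes $m$ traces and $m$ scalar roots. This needs time $O(\log(2m)+\log(2n)\log q)$ on $O(mn^2+n^3)$ processors. The sum in Step 3 and the maximum in Step 4 are updated along the way.

(b) Let $\beta=1+\delta/(2q)$, so that $\beta^p\le e^{\delta/2}\le1+\delta$. Take $r_{t,i}$ to be the largest integer power of $\beta$ with $r_{t,i}^{\,p}\tr A_iS_t^p\le1$. Take $\mu$ to be the least integer power of $\beta$ with $\mu^q\ge|y_s|$. Both choices are allowed by Figure~\ref{fig:alg}, and each ratio $y_{t,i}/y_{0,i}$ is then an integer power of $\beta$.

Lemmas~\ref{lem:invariant} and~\ref{lem:growth} give $\tr A_iS_t^p\le mn\tr A_i$, so $r_{t,i}\ge2^{-\poly(N)}$. Together with Lemma~\ref{lem:growth}, this shows that
\[
2^{-T\poly(N)}\le y_{t,i}/y_{0,i}\le(mn)^2\qquad\text{and}\qquad 1\le\lambda\le mn .
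\]
As $\ln\beta\ge\delta/(4q)$, every exponent of $\beta$ that occurs has absolute value at most $\poly(N/\ve)$. We find each one by testing all candidates in parallel, and we store $y_t$ by its exponents. All numbers computed from $y_t$ in an iteration, and the outputs, are then exact rationals of $\poly(N/\ve)$ bits. So an iteration takes time $\polylog(N/\ve)$ on $(N/\ve)^c$ processors, for a constant $c$. Letting each processor simulate $\lceil\ve^{-c}\rceil$ of these gives the stated bounds.
\end{proof}

\appendix

\section{Transforming to special form}\label{sec:transform}

We use the usual normalization by $C^{-1/2}$, as in~\cite{JY11}, arranged so that it handles singular $C$ and needs only rational operations.

Delete every constraint with $b_i=0$, and set its $y_i$ to $0$. If a remaining constraint has $A_i=0$, report that $P$ is infeasible.

Let $\Pi$ be the orthogonal projector onto the kernel of $C$. Call constraint $i$ \emph{free} if $\tr A_i\Pi>0$. Let $c$ be the largest value of $b_i/\tr A_i\Pi$ over the free constraints, or $0$ if there are none. The matrix $c\Pi$ satisfies all free constraints at cost zero. Delete these too, and set their $y_i$ to $0$. If no constraint is left, output $X=c\Pi$ and $y=0$.

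Otherwise let $m$ be the number of remaining constraints. Each has $\tr A_i\Pi=0$, and hence $A_i\Pi=\Pi A_i=0$. The matrix $G=C+\Pi$ is positive definite. Define
\[
\kappa=\frac1m\sum_{i=1}^m\frac{b_i}{\tr G^{-1}A_i},
\qquad
\hat A_i=\frac{\kappa}{b_i}\,G^{-1/2}A_iG^{-1/2}.
\]
The $\hat A_i$ are non-zero and positive semidefinite, and they satisfy~\eqref{eq:normal}. Solutions transfer back with no loss in the approximation ratio.

\begin{lemma}
Let $\hat X$ and $\hat y$ be feasible for the special form with matrices $\hat A_i$. Then
\[
X=\kappa\,G^{-1/2}\hat XG^{-1/2}+c\Pi\qquad\text{and}\qquad y_i=\kappa\hat y_i/b_i
\]
are feasible for the original programs. Moreover $\tr CX\le\kappa\tr\hat X$ and $\sum_ib_iy_i=\kappa|\hat y|$.
\end{lemma}
\begin{proof}
The deleted constraints hold because $X\ge c\Pi$. For the others, $\tr A_iX=b_i\tr\hat A_i\hat X\ge b_i$. On the dual side,
\[
\sum_iy_iA_i=G^{1/2}\Big(\sum_i\hat y_i\hat A_i\Big)G^{1/2}\le G .
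\]
Multiplying on the left and right by $I-\Pi$ gives $\sum_iy_iA_i\le C$. The bound on $\tr CX$ follows from $C\Pi=0$ and $C\le G$, and the dual value is immediate.
\end{proof}

The square root of $G$ is never computed. We run Figure~\ref{fig:alg} on the similar matrices
\[
\tilde A_i=G^{-1/2}\hat A_iG^{1/2}=\frac{\kappa}{b_i}\,G^{-1}A_i .
\]
Every scalar in the algorithm is determined by traces of products of the input matrices, and a common similarity preserves these traces. So the run has the same vectors $y_t$ and the same dual output as the run on the $\hat A_i$. Its matrix output is $\tilde X=G^{-1/2}\hat XG^{1/2}$, from which we obtain $X=\kappa\tilde XG^{-1}+c\Pi$.

It remains to compute $\Pi$ and $G^{-1}$. The characteristic polynomial and the inverse of a matrix can be computed exactly in polylogarithmic time on polynomially many processors, in both models of Theorem~\ref{thm:main}~\cite{Csa76,Ber84}. Write $\det(xI-C)=x^kf(x)$ with $f(0)\ne0$. Since $f$ vanishes at every non-zero eigenvalue of $C$, we have $\Pi=f(C)/f(0)$. Thus the transformation and the recovery of $X$ and $y$ take time $\polylog(N)$ and $\polylog(N/\ve)$ respectively, on polynomially many processors, and the $\tilde A_i$ have size $\poly(N)$.

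\section{Deferred proof}\label{sec:deferred}

The argument below is classical and goes back to Dyson; see~\cite{FT14} for its history.

\begin{proof}[Proof of Fact~\ref{fact:lt}]
We first show that for every square matrix $Z$ and every integer $k\ge1$,
\begin{equation}\label{eq:dyson}
|\tr Z^{2k}|\le\tr[(ZZ^*)^k].
\end{equation}
Consider words of length $2k$ in the two letters $Z$ and $Z^*$. A \emph{switch} is a position whose letter differs from the cyclically next one. Let $M$ be the largest absolute value of the trace of such a word. Among the words attaining $M$, let $W$ have the most switches.

Suppose $W$ does not alternate. Rotate it so that its letters in positions $k$ and $k+1$ agree, and split it into halves, $W=UV$. If $U$ and $V$ have $a$ and $b$ switches between their own consecutive letters, then $W$ has at most $a+b+1$ switches. By Cauchy--Schwarz,
\[
M^2=|\tr UV|^2\le(\tr UU^*)(\tr V^*V).
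\]
Both factors lie in $[0,M]$, so both equal $M$. The words $UU^*$ and $V^*V$ have $2a+2$ and $2b+2$ switches, and one of these numbers exceeds $a+b+1$. This contradicts the choice of $W$. So $W$ alternates and $M=\tr[(ZZ^*)^k]$, which proves~\eqref{eq:dyson}.

Now take $Z=RK$. Then $ZZ^*=RK^2R$, so~\eqref{eq:dyson} and cyclicity of the trace give $\tr[(RK)^{2k}]\le\tr[(R^2K^2)^k]$. Applying this repeatedly,
\[
\tr[(RK)^q]\le\tr[(R^2K^2)^{q/2}]\le\dots\le\tr R^qK^q .\qedhere
\]
\end{proof}

\end{document}
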